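\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb{R}}
\newcommand\Oh{\mathcal{O}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\D{\partial}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\title[Resolvent estimates by integration by parts]{Resolvent estimates on scattering manifolds with hyperbolic trapped sets, by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Datchev's logarithmic resolvent estimate on a scattering manifold with a thin hyperbolic trapped set. Like earlier proofs, it starts from the Nonnenmacher--Zworski bound for an operator with a complex absorbing potential. We remove the potential using Green's formula and one Morawetz inequality, applied twice. This replaces the Burq--Cardoso--Vodev estimate, the nontrapping estimate, and all propagation of singularities.
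\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the main theorem of Datchev \cite{d}. That theorem carries a resolvent bound of Nonnenmacher--Zworski \cite{nz}, valid when waves leaving the trapped region are absorbed, over to a manifold on which they travel out along an asymptotically conic end. We show that this passage needs only integration by parts. The notation in the statement is explained in Section \ref{pre}.

\medskip
\noindent\textbf{Theorem.} \textit{Let $X$ be a scattering manifold with distance function $d$, and fix $y_0\in X^\circ$. Assume that the trapped set $K$ of the unit speed geodesic flow is compact and hyperbolic, with topological pressure $\mathcal P(1/2)<0$. Given $\eps>0$ and $z_0>0$, there is a constant $C$ such that for all $z\ge z_0$ and $\beta>0$,}
\begin{equation}\label{theo}
\left\|\la d(y,y_0)\ra^{-\frac12-\eps}(-\Delta_g-z-i\beta)^{-1}\la d(y,y_0)\ra^{-\frac12-\eps}\right\|_{L^2\to L^2}\le C\,\frac{\log(2+z)}{\sqrt z}.
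\end{equation}

In \cite{d} the numerator is written $|\log z|$. The two are comparable except near $z=1$, where $|\log z|$ vanishes and the bound has to be read as above. The restriction $\beta\le\beta_0$ made there is not needed.

Put $h=z^{-1/2}$, $P=-h^2\Delta_g$ and $s=\frac12+\eps$, and let $r\ge1$ be the reciprocal of a boundary defining function. After $\beta$ is rescaled, \eqref{theo} becomes
\begin{equation}\label{est}
\left\|r^{-s}(P-1-i\beta)^{-1}r^{-s}\right\|_{L^2\to L^2}\le C\,\frac{\log(2+1/h)}h,\qquad 0<h\le h_1,\quad\beta>0,
\end{equation}
where $h_1=z_0^{-1/2}$. This is the form we prove. As in \cite{d}, it implies the local smoothing estimate
\begin{equation}\label{smooth}
\int_0^{t_0}\left\|r^{-s}e^{it\Delta_g}u\right\|^2_{H^{\frac12-\eta}}dt\le C_{\eta,t_0}\|u\|^2_{L^2},\qquad\eta>0.
\end{equation}

The proof in \cite{d} combines \cite{nz} with the exterior estimate of Burq \cite{b} and Cardoso--Vodev \cite{cv}, the nontrapping estimate of Vasy--Zworski \cite{vz}, and a propagation lemma proved in the scattering calculus. Datchev--Vasy \cite{dv1} later gave a general gluing argument, the simplest approach previously known to us. It uses a resolvent bound for a model at infinity, propagation of singularities for that model and for the absorbing one, and an iterated parametrix. We keep the bound of \cite{nz}, which both approaches take as given and which we do not reprove. At high energy we quote nothing else. At bounded energy we quote the absence of positive eigenvalues.

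Here is the argument in outline. Suppose the absorbing resolvent has norm at most $a/h$, and let $(P-1-i\beta)u=f$. Write $U=\|r^{-s}u\|$ and $F=\|r^sf\|$, and let $E$ be the weighted energy of $u$ outside a large compact set. Up to harmless errors,
\[
E\lesssim h^{-1}FU\qquad\text{and}\qquad U^2\lesssim (aF/h)^2+aE,
\]
so $U\lesssim aF/h$. The first inequality comes from a Morawetz multiplier built from a convex function which vanishes on the trapped region. In the second, a plain cutoff argument would give $a^2E$ and hence a squared logarithm. We obtain $aE$ because the first inequality also holds for the absorbing problem.

The multiplier goes back to Morawetz \cite{mo}. For related uses of differential multipliers on conic ends see Rodnianski--Tao \cite{rt} and Vasy--Wunsch \cite{vw}. The pattern of the two inequalities follows the black box method of Burq--Zworski \cite{bz}, and is closest to the argument of Christianson--Schenck--Vasy--Wunsch \cite{csvw} for damped waves. There the gain from $a^2$ to $a$ comes from a microlocal theorem of Datchev--Vasy \cite{dv2}. The contribution of this note is to obtain both that gain and the control of infinity from a single elementary estimate, Lemma \ref{ext}.

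\section{Preliminaries}\label{pre}

A \textit{scattering manifold} \cite{m} is a compact connected manifold $X$ with nonempty boundary, whose interior $X^\circ$ carries a metric equal to
\[
g=\frac{dx^2}{x^4}+\frac{k}{x^2}
\]
near $\D X$. Here $x$ is a boundary defining function, and $k$ is a smooth symmetric $2$-tensor which restricts to a metric $k_0$ on $\D X$. The metric $g$ is complete, so $C_0^\infty(X^\circ)$ is dense, for the graph norm, in the domain $H^2$ of the self-adjoint Laplacian $\Delta=\Delta_g$. Integrals are taken with respect to Riemannian volume, and $\|\cdot\|$ is the $L^2$ norm.

The trapped set $K$ consists of the unit covectors whose geodesics stay bounded in both time directions. The number $\mathcal P(1/2)$ is the pressure on $K$ of $-\frac12$ times the logarithm of the unstable Jacobian; see \cite[\S3.3]{nz}. The dynamical hypotheses enter only through the first of the following two results.

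\medskip
\noindent\textbf{(A)} (Nonnenmacher--Zworski \cite[Proposition 9.2]{nz}.) \textit{Under the hypotheses of the Theorem, for every $R_1$ there is a function $W\in C^\infty(X^\circ;[0,1])$, equal to $0$ on $\{r\le R_1\}$ and to $1$ outside a compact set, such that for small $h$ the operator $P-1-iW\colon H^2\to L^2$ is invertible and}
\[
\|(P-1-iW)^{-1}\|_{L^2\to L^2}\le C_0\,h^{-1}\log(1/h).
\]

The ends in \cite{nz} are Euclidean, but this proposition uses no complex scaling, and the ends lie where $W=1$ and the operator is elliptic. We apply it on $X$ just as \cite[\S4]{d} does. See also \cite[\S5]{dv1} and \cite[\S5.3]{csvw} for its use on general manifolds.

\medskip
\noindent\textbf{(B)} (Melrose \cite[\S10]{m}; see also \cite{is}.) \textit{On any scattering manifold, if $u\in L^2$ and $-\Delta u=zu$ with $z>0$, then $u=0$.}

\medskip
Fix a smooth function $r\ge1$ on $X^\circ$ with $r=1/x$ near $\D X$. We claim that
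\begin{equation}\label{geom}
|\nabla r|^2=1+\Oh(r^{-1}),\qquad\nabla^2r=\frac{g-dr^2}r+\Oh(r^{-2}),\qquad|\nabla^jr|\le C_jr^{1-j}\quad(j\ge1).
\end{equation}
Indeed, substitute $r=T\rho$ with $T$ large and $\frac12\le\rho\le2$. Then $T^{-2}g=d\rho^2+\rho^2k_0+\Oh(T^{-1})$ in $C^\infty([\frac12,2]\times\D X)$. For the exact cone $g_0=d\rho^2+\rho^2k_0$ we have $|\nabla\rho|=1$ and $\nabla^2\rho=(g_0-d\rho^2)/\rho$. Scaling back gives \eqref{geom}.

The form of $g$ also shows that $r$ is comparable to $\la d(\cdot,y_0)\ra$, so \eqref{theo} and \eqref{est} are equivalent. Decreasing $\eps$ strengthens them, and we assume from now on that $\frac12<s<\frac34$.

Fix a nondecreasing $\theta\in C^\infty(\R)$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$.

\begin{lem}\label{convex}
There are constants $R\ge1$ and $C$ such that for each $T\ge R$ there is a smooth real function $\phi$, supported in $\{r\ge T\}$, with
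\[
\nabla^2\phi\ge\eps\,\theta(r/T)\,r^{-2s}g,\qquad|\nabla^j\phi|\le Cr^{1-j}\quad(1\le j\le4).
\]
\end{lem}

\begin{proof}
Let $b(t)=1-t^{-2\eps}$, so that $b'(t)=2\eps t^{-2s}$, and put $\phi=\int_1^r\theta(t/T)b(t)\,dt$. The derivative bounds follow from \eqref{geom}. Since $\theta'\ge0$ and $b(r)\ge0$,
\[
\nabla^2\phi\ge\theta(r/T)\left(b'\,dr^2+b\,\nabla^2r\right).
\]
By \eqref{geom},
\[
b'\,dr^2+b\,\nabla^2r=b'g+(b/r-b')(g-dr^2)+\Oh(r^{-2}).
\]
For large $r$ we have $0\le b/r-b'\le1/r$ and $g-dr^2\ge-Cr^{-1}g$. The right side is then at least $(2\eps r^{-2s}-Cr^{-2})g$, which is at least $\eps r^{-2s}g$ once $r\ge R$ and $R$ is large.
\end{proof}

\section{An exterior estimate}\label{exterior}

The next lemma makes no assumption on the geodesic flow. It treats the spectral parameter $\beta$ and the potential $W$ as two cases of one absorbing term $V$.

\begin{lem}\label{ext}
Let $V\in C^\infty(X^\circ;[0,1])$ be constant outside a compact set, and let $0<h\le h_1$. For $u\in H^2$ put
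\[
f=(P-1-iV)u,\qquad e=|u|^2+|h\nabla u|^2,\qquad F=\|r^sf\|,\qquad U=\|r^{-s}u\|.
\]
Then
\begin{equation}\label{ell}
\int r^{-2s}e\le C\left(\|r^{-s}f\|+U\right)^2,
\end{equation}
and if $F<\infty$, then for every $T\ge R$,
\begin{equation}\label{mor}
\int_{r\ge2T}r^{-2s}e\le C\left(h^{-1}F(F+U)+hT^{2s-3}U^2+h\int|\Delta V|\,|u|^2\right).
\end{equation}
The constant $C$ does not depend on $u$, $V$, $h$ or $T$.
\end{lem}

\begin{proof}
\textbf{Step 1.} Let $m$ be a smooth real function with $m$ and $\Delta m$ bounded. Take $\phi$ from Lemma \ref{convex}, and set $Au=2\nabla\phi\cdot\nabla u+(\Delta\phi)u$. We use three identities:
\begin{align}
\int V|u|^2&=-\im\int f\bar u,\label{i1}\\
\int m\left(|h\nabla u|^2-|u|^2\right)&=\re\int mf\bar u+\frac{h^2}2\int(\Delta m)|u|^2,\label{i2}\\
2\int\nabla^2\phi(h\nabla u,h\nabla\bar u)&=\re\int(f+iVu)\overline{Au}+\frac{h^2}2\int(\Delta^2\phi)|u|^2.\label{i3}
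\end{align}
Every term is continuous in $u\in H^2$, so it suffices to check them for $u\in C_0^\infty$. The first is the imaginary part of $\int f\bar u$. Integration by parts gives
\begin{align*}
\re\int(-\Delta u)\,m\bar u&=\int m|\nabla u|^2-\frac12\int(\Delta m)|u|^2,\\
\re\int(-\Delta u)\,2\nabla\phi\cdot\nabla\bar u&=2\int\nabla^2\phi(\nabla u,\nabla\bar u)-\int(\Delta\phi)|\nabla u|^2.
\end{align*}
The first line gives \eqref{i2}. To get \eqref{i3}, add the two lines with $m=\Delta\phi$, substitute $-h^2\Delta u=f+iVu+u$, and use $\re\int u\overline{Au}=0$.

\textbf{Step 2.} Taking $m=r^{-2s}$ in \eqref{i2} proves \eqref{ell}, because $|\Delta r^{-2s}|\le Cr^{-2s}$. Hence
\[
\int|f|\,e^{1/2}\le CF(F+U).
\]
Taking $m=V$ in \eqref{i2}, and adding twice \eqref{i1}, gives
\[
\int Ve\le3FU+\frac{h^2}2\int|\Delta V|\,|u|^2.
\]

\textbf{Step 3.} Now let $m=\theta(r/T)r^{-2s}$. The functions $\Delta m$ and $\Delta^2\phi$ are supported in $\{r\ge T\}$ and are $\Oh(r^{-3})$, uniformly in $T$. Both are therefore bounded by $CT^{2s-3}r^{-2s}$. Also $|Au|\le Ch^{-1}e^{1/2}$. So Lemma \ref{convex} and \eqref{i3} give
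\[
\int m|h\nabla u|^2\le Ch^{-1}\int\left(|f|\,e^{1/2}+Ve\right)+Ch^2T^{2s-3}U^2,
\]
while \eqref{i2} gives
\[
\int me\le2\int m|h\nabla u|^2+FU+Ch^2T^{2s-3}U^2.
\]
Together with Step 2, these two inequalities prove \eqref{mor}.
\end{proof}

\section{Proof of the theorem}

Let $r^sf\in L^2$ and $u=(P-1-i\beta)^{-1}f$, and write $F=\|r^sf\|$ and $U=\|r^{-s}u\|$. We must show that $U\le Ch^{-1}\log(2+1/h)F$. Note that self-adjointness gives
\begin{equation}\label{triv}
\beta U\le\beta\|u\|\le\|f\|\le F.
\end{equation}

\subsection*{Small $h$}
Take $W$ from (A) with $R_1=3R$. Put $a=C_0\log(1/h)$, and let $h$ be small enough that (A) applies and $1\le a\le1/h$. If $\beta\ge h/(2a)$, then \eqref{triv} gives $U\le2aF/h$. So assume $\beta\le h/(2a)$. Write
\[
E(w)=\int_{r\ge2R}r^{-2s}\left(|w|^2+|h\nabla w|^2\right).
\]
Lemma \ref{ext}, with $V=\beta$ and $T=R$, gives
\begin{equation}\label{Eu}
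E(u)\le C\left(h^{-1}F(F+U)+hU^2\right).
\end{equation}

Choose $\chi\in C_0^\infty(X^\circ;[0,1])$ equal to $1$ on $\{r\le2R\}$ and supported in $\{r\le3R\}$, so that $\chi W=0$. Let $v\in H^2$ solve
\[
(P-1-iW)v=\chi\bar u.
\]
By (A), $\|v\|\le ah^{-1}\|\chi u\|$. Apply Lemma \ref{ext} to $v$, with $V=W$ and $T=R$. Since $\|r^s\chi\bar u\|\le C\|\chi u\|$ and $\Delta W$ is bounded,
\begin{equation}\label{Ev}
E(v)\le C\left(h^{-1}(1+ah^{-1})+a^2h^{-1}\right)\|\chi u\|^2\le Cah^{-2}\|\chi u\|^2.
\end{equation}

Green's formula and $\chi W=0$ give
\[
\|\chi u\|^2=\int\chi u\,(P-1)v=\int v\,(P-1)(\chi u)=\int v\left(\chi f+i\beta\chi u+[P,\chi]u\right).
\]
The function $[P,\chi]u=-2h^2\nabla\chi\cdot\nabla u-h^2(\Delta\chi)u$ is supported in $\{2R\le r\le3R\}$, and is bounded by $Ch(|u|+|h\nabla u|)$. Therefore
\[
\|\chi u\|^2\le\|v\|\left(F+\beta\|\chi u\|\right)+ChE(v)^{1/2}E(u)^{1/2}.
\]
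Using $\beta\|v\|\le\frac12\|\chi u\|$ and \eqref{Ev}, we obtain
\[
\|\chi u\|\le2ah^{-1}F+Ca^{1/2}E(u)^{1/2}.
\]
Finally $U^2\le\|\chi u\|^2+E(u)$, so by \eqref{Eu},
\[
U^2\le C\left(a^2h^{-2}F^2+ah^{-1}FU+ahU^2\right).
\]
Since $ah\to0$, the last term can be absorbed on the left when $h\le h_0$, for some $h_0>0$. What remains is a quadratic inequality for $U$, and it gives $U\le Cah^{-1}F$.

\subsection*{The range $h_0\le h\le h_1$}
Here we need $U\le CF$, which follows from Lemma \ref{ext} by the classical compactness argument for limiting absorption (compare \cite{ag}). Suppose the bound fails. Then there are sequences $h_j\in[h_0,h_1]$, $\beta_j>0$ and $u_j$ with $U_j=1$ and $F_j\to0$. By \eqref{triv}, $\beta_j\to0$.

By \eqref{ell} and Rellich's compactness theorem, we may pass to a subsequence with $h_j\to h$ and $u_j\to u$ in $L^2_{\rm loc}$. The limit satisfies $-h^2\Delta u=u$. By \eqref{mor} with $V=\beta_j$,
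\[
\limsup_{j\to\infty}\int_{r\ge2T}r^{-2s}|u_j|^2\le CT^{2s-3},\qquad T\ge R.
\]
The right side is less than $1$ for large $T$, while $U_j=1$, so $u\ne0$. The same inequality gives
\[
\int_{2T\le r\le4T}|u|^2\le CT^{4s-3}.
\]
Since $s<\frac34$, summing over $T=R,2R,4R,\dots$ shows that $u\in L^2$. This contradicts (B), and the Theorem is proved. \qed

\medskip
For $\beta\le1$, the equation and \eqref{ell} give $\|(1+P)(r^{-s}u)\|\le C(F+U)$. So in that range \eqref{est} also holds from $L^2$ to the semiclassical space $H^2_h$, as in \cite{d}. Note also that the logarithm played no role above: the proof transfers any bound $a(h)/h$ in (A) with $1\le a(h)=o(1/h)$.

\section{Local smoothing}

For completeness we recall the standard passage from \eqref{theo} to \eqref{smooth}. We use Kato's theorem \cite{k}, in the local form of \cite[Theorems XIII.25 and XIII.30]{rs}. Let $H$ be self-adjoint and $B$ bounded, and suppose that $\|B(H-z-i\beta)^{-1}B^*\|\le M$ for all $\beta>0$ and all $z$ in a bounded interval $I$. Then
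\[
\int_\R\|Be^{-itH}1_I(H)u\|^2dt\le CM\|u\|^2,
\]
with $C$ an absolute constant.

We may assume that $\sigma=\frac12-\eta\ge0$. For $j\ge0$ let $h=2^{-j}$, $I=[4^j,4^{j+1})$ and $u_j=1_I(-\Delta)u$. Interpolating between $L^2$ and the $H^1$ bound \eqref{ell}, taken with $V=0$, gives
\[
\|r^{-s}w\|_{H^\sigma}\le Ch^{-\sigma}\left(\|r^{-s}w\|+\|r^{-s}Pw\|\right),\qquad w\in H^2.
\]
Take $w=e^{it\Delta}u_j$, and apply Kato's theorem to $u_j$ and $Pu_j$ with $B=r^{-s}$. By \eqref{theo} we may take $M=C(1+j)2^{-j}$, and $\|Pu_j\|\le4\|u\|$. Hence
\[
\int_\R\|r^{-s}e^{it\Delta}u_j\|^2_{H^\sigma}dt\le C(1+j)2^{-2\eta j}\|u\|^2.
\]
The square roots of these bounds are summable in $j$. The remaining piece $r^{-s}e^{it\Delta}1_{[0,1)}(-\Delta)u$ has $H^1$ norm at most $C\|u\|$ for every $t$. The triangle inequality in $L^2([0,t_0];H^\sigma)$ now gives \eqref{smooth}.

\end{document}
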